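\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\Ecom}{E_{\mathrm{com}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\conv}{conv}
\def\co{\colon\thinspace}

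\begin{document}

\begin{abstract}
Bundles with commuting transition functions, introduced by Adem and G\'omez, are the cycles of commutative $K$--theory. We determine which structure groups guarantee that such transition functions exist. For a compact Lie group $G$, every $G$--bundle over a finite complex admits them only when $G$ is abelian. If $G$ is connected and $H\leq G$ is closed, then every $G$--bundle that reduces to $H$ admits them exactly when all finite $p$--subgroups of $H$ are abelian. We also find connected groups for which $H^*(BG;\Z)\to H^*(\Bcom G;\Z)$ is not injective, answering a question of Antol\'in-Camarena, Gritschacher, and Villarreal. All three results come from a finite equivariant model for $\Ecom G$.
\end{abstract}

\title[Existence of commutative cocycles]{The existence problem for commutative cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
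\subjclass[2020]{Primary 55R35; Secondary 55R37, 55R40, 55P91}
\keywords{Transitionally commutative bundle, classifying space for commutativity, homotopy fixed points}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group. In Adem--G\'omez~\cite{AG}, a principal $G$--bundle is called \emph{transitionally commutative} (TC) if it can be glued from transition functions whose values commute at each point of the base. Over a finite CW complex, this means that the classifying map lifts along $\iota\co \Bcom G\to BG$. Here $\Bcom G=B(2,G)$ is the first stage of the filtration
\[B(2,G)\subset B(3,G)\subset\cdots\subset BG\]
of Adem--Cohen--Torres-Giese~\cite{ACT}, in which $B(q,G)$ is built from the nilpotent subgroups of class less than $q$.

Many bundles are TC. This holds for all bundles over spheres~\cite{AG}, and by Adem--G\'omez--Lind--Tillmann~\cite{AGLT} it holds for every vector bundle over a finite complex after a trivial summand is added. Ramras and Villarreal~\cite{RV} gave explicit commutative cocycles representing the real commutative $K$--theory of surfaces. Less is known about bundles that are \emph{not} TC. Gritschacher~\cite[Chapter 1]{Gr} proved that $\iota$ has no section for a large class of connected groups. Antol\'in-Camarena, Gritschacher, and Villarreal~\cite[Corollary 1.6]{AGV} computed the cohomology of $\Bcom O(2)$ and deduced that the tautological bundle over $\mathrm{Gr}_2(\mathbb{R}^4)$ is not TC.

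Our first main result, Theorem~\ref{thm:section}, covers all compact Lie groups and all stages of the filtration: unless $G$ is itself nilpotent of class less than $q$, there is a flat $G$--bundle with finite holonomy, over a closed manifold, whose classifying map does not lift to $B(q,G)$. Our second, Theorem~\ref{thm:holonomy}, identifies the source of the failure. For $G$ connected and $H\leq G$ closed,
\begin{equation}\label{eq:main}
\begin{gathered}\text{every $G$--bundle that}\\ \text{reduces to $H$ is TC}\end{gathered}
\quad\Longleftrightarrow\quad
\begin{gathered}\text{for all primes $p$, every finite}\\ \text{$p$--subgroup of $H$ is abelian.}\end{gathered}
\end{equation}
Thus the flat bundle over $B\pi$ given by a faithful unitary representation of a finite group $\pi$ lifts to $\Bcom U(n)$ if and only if $\pi$ has abelian Sylow subgroups. In that case the lift is unique.

The proofs rest on one construction. Taking barycenters in a suitable representation of $G$, we map the homotopy fiber $E(q,G)$ of $B(q,G)\to BG$ onto a compact union $K$ of convex sets. This map is equivariant and is a homotopy equivalence (Theorem~\ref{thm:model}), and the subgroups with a fixed point in $K$ are exactly those of class less than $q$. Lifting problems become questions about homotopy fixed points of a finite complex, so the Segal and Sullivan conjectures apply. Finite models were known for finite groups, via coset posets~\cite{ACT}, and for the variant $\Ecom G_1$ of a connected group~\cite[Remark 6.6]{AG}.

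In~\cite[Question 1.3]{AGV} it is asked whether $\iota^*\co H^*(BG;\Z)\to H^*(\Bcom G;\Z)$ is injective for every compact connected $G$. In the last section we use the fixed sets of $K$ to show that it is not (Theorem~\ref{thm:kernel}).

\begin{remark}
Since $\Bcom U(n)\to \Bcom GL_n(\mathbb{C})$ is a homotopy equivalence~\cite[Theorem 3.1]{AG}, our statements about TC vector bundles remain true if non-unitary transition functions are allowed. We obtain no bound on the dimension of the manifolds in Theorem~\ref{thm:section}, and for $q>2$ we prove only the forward implication in the analogue of~(\ref{eq:main}).
\end{remark}

\section{Transitionally commutative structures and families of subgroups}\label{sec:TC}

Throughout, $G$ is a compact Lie group. We take $EG$ to be the fat geometric realization of the simplicial space $k\mapsto G^{k+1}$. Left and right translation give commuting actions of $G$ on $EG$, and $BG=G\backslash EG$ is the bar construction.

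\begin{definition}
A \emph{closed family} in $G$ is a non-empty set $\cF$ of closed subgroups that is stable under conjugation, passage to closed subgroups, and limits in the Hausdorff metric. We write $E(\cF,G)\subset EG$ for the realization of the tuples $(g_0,\ldots,g_k)$ lying in a single coset of a member of $\cF$, and we set
\[B(\cF,G):=G\backslash E(\cF,G)=\bigcup_{H\in\cF}BH.\]
The inclusion is denoted $\iota\co B(\cF,G)\to BG$.
\end{definition}

\begin{example}
For $q\geq 2$, let $\cN_q$ consist of the closed nilpotent subgroups of class less than $q$. These are the subgroups satisfying the law $[x_1,\ldots,x_q]=1$, which passes to Hausdorff limits, so $\cN_q$ is a closed family. The resulting spaces are $E(q,G)$ and $B(q,G)$, written $\Ecom G$ and $\Bcom G$ when $q=2$. Their spaces of simplices are compact real algebraic sets, so the degeneracies are cofibrations and the fat realization is equivalent to the usual one~\cite[Appendix A]{Segal}.
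\end{example}

An \emph{$\cF$--structure} on a principal $G$--bundle over a CW complex $X$ is a class in $[X,B(\cF,G)]$ whose composite with $\iota$ classifies the bundle. For $\cF=\cN_2$ this is a \emph{TC structure} in the sense of~\cite{Gr}. A cocycle $\{\alpha_{ij}\}$ on an open cover of $X$ is an \emph{$\cF$--cocycle} if, for each $x\in X$, those values $\alpha_{ij}(x)$ that are defined lie in a common member of $\cF$. Such a cocycle maps the \v{C}ech complex of the cover to $B(\cF,G)$, and so it determines an $\cF$--structure (see~\cite[Section 2]{RV}). We need the converse only in the commutative case.

\begin{theorem}[{\cite[Theorem 2.2]{AG}}, Adem, G\'omez]\label{thm:AG}
A principal $G$--bundle over a finite CW complex admits a commutative cocycle if and only if it has a TC structure.
\end{theorem}

\section{A finite model for $E(\cF,G)$}\label{sec:model}

In this section we replace the infinite-dimensional free $G$--space $E(\cF,G)$ by a finite $G$--complex, and we describe the fixed sets of that complex.

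\subsection{The barycenter map}

Let $\rho\co G\to O(V)$ be a finite-dimensional orthogonal representation. For a subgroup $H\leq G$, let $\widehat H\supset H$ be the pointwise stabilizer of $V^H$. We call $H$ \emph{saturated} if $\widehat H=H$; note that $\widehat H$ is always saturated. We say that $V$ is \emph{adapted} to $\cF$ if $\widehat H\in\cF$ for all $H\in\cF$.

\begin{lemma}\label{lem:adapted}
Every closed family has an adapted representation.
\end{lemma}
\begin{proof}
By the Montgomery--Zippin theorem~\cite[II.5.6]{Bredon}, each $M\in\cF$ has an open neighborhood $U_M\subset G$ such that every closed subgroup contained in $U_M$ is conjugate into $M$. The sets $\{H: H\subset U_M\}$ form an open cover of $\cF$, which is compact in the Hausdorff metric. Hence there are $M_1,\ldots,M_r\in\cF$ such that every member of $\cF$ is conjugate into some $M_i$. Choose representations $V_i$ and vectors $v_i\in V_i$ with stabilizer $M_i$~\cite[0.5.2]{Bredon}, and let $V=\bigoplus V_i$. If $H\leq gM_ig^{-1}$, then $gv_i\in V^H$, and so $\widehat H\leq gM_ig^{-1}$.
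\end{proof}

The group $G$ acts on $\End(V)$ by left and by right multiplication. Fixed sets will always refer to the left action. A saturated subgroup $H$ is the stabilizer of the orthogonal projection $e_H$ onto $V^H$. Since a representation has finitely many orbit types, there are only finitely many conjugacy classes of saturated subgroups.

For $C\subset G$, let $\conv(C)\subset\End(V)$ be the convex hull of $\rho(C)$. The \emph{carrier} of a point $x\in\conv(G)$ is
\[C(x):=\{g\in G: gv=xv \text{ for all $v\in V$ with } |xv|=|v|\}.\]

\begin{lemma}\label{lem:carrier}
If $x=\sum t_i\rho(g_i)$ is a convex combination with all $t_i>0$, then $C(x)$ is the smallest coset of a saturated subgroup that contains every $g_i$.
\end{lemma}
\begin{proof}
Let $H$ be generated by the elements $g_0^{-1}g_i$. By strict convexity of the norm, $|xv|=|v|$ if and only if the vectors $g_iv$ are all equal, that is, $v\in V^H$. In that case $xv=g_0v$. So $C(x)=g_0\widehat H$, and $\widehat H$ is the smallest saturated subgroup containing $H$.
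\end{proof}

We also call this coset the carrier of the tuple $(g_0,\ldots,g_k)$. The lemma shows that $C(gxg')=gC(x)g'$. It also shows that if $C$ is a coset of a saturated subgroup, then $x\in\conv(C)$ if and only if $C(x)\subset C$.

Now define
\[K=K(\cF,V):=\bigcup_{g\in G,\ H\in\cF}\conv(gH).\]
The \emph{barycenter map}
\[b\co E(\cF,G)\longrightarrow K,\qquad b(g_0,\ldots,g_k;t_0,\ldots,t_k)=\sum t_i\rho(g_i),\]
commutes with both actions of $G$.

\begin{theorem}\label{thm:model}
If $V$ is adapted to $\cF$, then $K$ is a finite $G$--CW complex and $b$ is a (non-equivariant) homotopy equivalence.
\end{theorem}
\begin{proof}
Let $V$ be any representation, and let $\cS$ be a set of saturated subgroups that is stable under conjugation and under passage to saturated subgroups. Let $E_\cS\subset EG$ be the realization of the tuples whose carrier is a coset of a member of $\cS$. Let $K_\cS\subset\conv(G)$ be the set of points with the same property. If $V$ is adapted to $\cF$ and $\cS$ consists of the saturated members of $\cF$, then $E_\cS=E(\cF,G)$ and $K_\cS=K$.

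Compact Lie groups, their closed subgroups and their representations are real algebraic. The set $K_\cS$ is a finite union of sets $G\cdot\conv(H)\cdot G$, so it is compact and semialgebraic. The same holds for each space of simplices of $E_\cS$. A compact invariant semialgebraic subset of a representation is a finite $G$--CW complex~\cite{PS}, which gives the first assertion.

We prove that $b\co E_\cS\to K_\cS$ is a weak equivalence for all $G$, $V$ and $\cS$. This suffices, since both spaces have the homotopy type of CW complexes. Closed subgroups satisfy the descending chain condition, so we may assume the claim for all proper closed subgroups of $G$. We then induct on the number of conjugacy classes in $\cS$. If $\cS$ is empty, so are both spaces. If $G\in\cS$, then $E_\cS=EG$ and $K_\cS=\conv(G)$ are both contractible.

Otherwise, choose a maximal member $H$ of $\cS$, and let $\cS'$ be $\cS$ with the conjugates of $H$ removed. Let $\cT$ be the set of proper saturated subgroups of $H$, and form $E_\cT\subset EH$ and $K_\cT\subset\conv(H)$ using the group $H$. These consist of the tuples, respectively points, whose carrier is a proper subset of $H$. The cosets of conjugates of $H$ form a single orbit under the two-sided action of $G^2$. Let $L\leq G^2$ be the stabilizer of the coset $H$. We have commutative squares
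\[
\xymatrix{G^2\times_L E_\cT\ar[r]\ar[d]&G^2\times_L EH\ar[d]\\ E_{\cS'}\ar[r]&E_\cS}
\qquad\qquad
\xymatrix{G^2\times_L K_\cT\ar[r]\ar[d]&G^2\times_L \conv(H)\ar[d]\\ K_{\cS'}\ar[r]&K_\cS,}
\]
and $b$ maps the first to the second.

The carrier of a point of $K_\cS\setminus K_{\cS'}$ is a well-defined element of $G^2/L$. Hence $G^2\times_L(\conv(H)\setminus K_\cT)$ maps bijectively onto $K_\cS\setminus K_{\cS'}$. All spaces in the second square are compact Hausdorff, so that square is a pushout. The spaces in its top row are bundles over the manifold $G^2/L$ whose fibers are compact polyhedra. The top map is therefore a closed inclusion of ANRs, hence a cofibration. The same reasoning applies to the first square in each simplicial degree, and fat realization preserves pushouts and closed cofibrations. So both squares are homotopy pushouts.

By induction, $b$ is a weak equivalence on the lower left corners. On the upper corners it is a map of bundles over $G^2/L$, given on fibers by $E_\cT\to K_\cT$ and $EH\to\conv(H)$. These are weak equivalences because $H$ is a proper subgroup of $G$. The claim follows.
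\end{proof}

\begin{corollary}\label{cor:sections}
If $V$ is adapted to $\cF$, the space of homotopy lifts of a map $f\co X\to BG$ to $B(\cF,G)$ is weakly equivalent to the space of sections of the bundle over $X$ with fiber $K$ associated to $f$.
\end{corollary}
\begin{proof}
The map $e\mapsto(e,b(e))$ from $E(\cF,G)$ to $EG\times K$ is an equivariant map of free $G$--spaces and a homotopy equivalence. On orbits it gives an equivalence $B(\cF,G)\to G\backslash(EG\times K)$ over $BG$.
\end{proof}

\subsection{Fixed sets}

From now on, $K$ is always formed using an adapted representation.

\begin{proposition}\label{prop:fixed}
Let $H\leq G$ be a closed subgroup.
\begin{enumerate}
\item $K^H$ is non-empty if and only if $H\in\cF$.
\item If $G$ is connected and $H\in\cF$, then $K^H$ is path connected.
\item Let $\cF=\cN_2$, and let $H$ be abelian with centralizer $Z$. Then there is a $Z$--equivariant map $\Ecom Z\times_Z G\to K^H$ that is a homotopy equivalence.
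\end{enumerate}
\end{proposition}
\begin{proof}
(1)--(2) The projection $e_H$ is the average of $\rho$ over $H$, so $e_H\in\conv(H)$. Hence $e_HG\subset K^H$ when $H\in\cF$. Conversely, let $x\in K^H$, and write its carrier as a right coset $Mg$ with $M\in\cF$. This coset is invariant under left multiplication by $H$, so $H\leq M$ and $H\in\cF$. Moreover, $x$ and $e_Hg$ both lie in the convex set $\conv(Mg)^H\subset K^H$. So every point of $K^H$ is joined by a segment to $e_HG$, which is path connected if $G$ is.

(3) If $M\leq Z$ is closed and abelian, then so is $HM$, and $(V^H)^M=V^{HM}$. Hence $V^H$ is adapted to the family of abelian subgroups of $Z$. Let $K'\subset\End(V^H)$ be the corresponding model for $\Ecom Z$. Extending endomorphisms by zero, we identify $K'$ with the union of the sets $e_H\conv(Mz)$, where $M\leq Z$ is closed and abelian and $z\in Z$. Since $e_H\conv(Mz)\subset\conv(HMz)$, we have a map
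\[K'\times_ZG\longrightarrow K^H,\qquad [y,g]\mapsto yg.\]

This map is surjective. Indeed, if $x\in K^H$ has carrier $Mg$, then $M$ is abelian and contains $H$, so $M\leq Z$ and $x=e_Hx\in K'g$. It is also injective. The abelian group $\widehat{HM}$ contains $H$ and so lies in $Z$. Thus $C(y)\subset Z$ for $y\in K'$, and the coset $Zg$ is recovered from the carrier of $yg$. By compactness the map is a homeomorphism. Now apply Theorem~\ref{thm:model} to $\Ecom Z\to K'$, fiberwise over $Z\backslash G$.
\end{proof}

\section{Existence of commutative cocycles: Obstructions}\label{sec:obs}

In this section we prove our first main result. We begin with flat bundles whose holonomy is a $p$--group, and then use an operation on nilpotent cocycles to combine the primes. For a finite group $F$, we write $EF^{(m)}$ and $BF^{(m)}$ for the $m$--skeleta, which are finite complexes.

\subsection{Holonomy of prime power order}

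The next lemma is a form of the Borsuk--Ulam theorem for $p$--groups, which Bartsch~\cite{Bartsch} derived from the Segal conjecture. We include the short argument.

\begin{lemma}\label{lem:BU}
Let $P$ be a finite $p$--group and $Y$ a finite $P$--CW complex. If there is a $P$--map $EP^{(m)}\to Y$ for every $m$, then $Y^P\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $\pi^*_P$ denote unreduced equivariant stable cohomotopy, so that $R=\pi^0_P(\mathrm{pt})$ is the Burnside ring. Let $I\subset R$ be the augmentation ideal. Carlsson's theorem~\cite{Car1} states that the map
\[R\longrightarrow \lim_m\pi^0_P(EP^{(m)})=\lim_m\pi^0(BP^{(m)})\]
is completion at $I$. In particular its kernel is $\bigcap_nI^n$.

Counting fixed points embeds $R$ with finite index in a product of copies of $\Z$, one for each conjugacy class of subgroups. So there is $x\in R$ with $|x^P|\neq0$ that restricts to zero on every proper subgroup. Suppose $Y^P=\emptyset$. Then $x$ annihilates $\pi_P^*(Y^{(j)},Y^{(j-1)})$ for every $j$, so $x^{d+1}$ maps to zero in $\pi^0_P(Y)$, where $d=\dim Y$. By hypothesis it then maps to zero in every $\pi^0_P(EP^{(m)})$, so $x^{d+1}\in\bigcap_nI^n$. But $|y^P|\equiv|y|=0\pmod p$ for $y\in I$. Hence $|x^P|^{d+1}$ is divisible by every power of $p$, a contradiction.
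\end{proof}

\begin{proposition}\label{prop:pgroup}
Let $\cF$ be a closed family in $G$, let $P$ be a finite $p$--group, and let $\varphi\co P\to G$ be a homomorphism. If the flat $G$--bundle over $BP^{(m)}$ with holonomy $\varphi$ has an $\cF$--structure for infinitely many $m$, then $\varphi(P)\in\cF$.
\end{proposition}
\begin{proof}
Let $P$ act on $K$ through $\varphi$. Being compact and semialgebraic, $K$ is a finite $P$--CW complex. Corollary~\ref{cor:sections} gives $P$--maps $EP^{(m)}\to K$ for infinitely many $m$, and hence for all $m$. By Lemma~\ref{lem:BU}, $\varphi(P)$ has a fixed point in $K$, and Proposition~\ref{prop:fixed}(1) applies.
\end{proof}

\begin{example}\label{ex:Hopf}
Fix $q\geq2$ and a non-trivial homomorphism $SU(2)\to G$. A sufficiently large generalized quaternion $2$--group $Q\leq SU(2)$ has image of class at least $q$ in $G$. Since $EQ^{(4m+3)}$ maps equivariantly to $S^{4m+3}$, the flat $G$--bundle over $S^{4m+3}/Q$ has no $\cN_q$--structure for large $m$. It is pulled back from the $G$--bundle over $\HP^m$ associated to the Hopf bundle, which therefore has none either.

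In particular, let $\gamma_m\to\HP^m$ be the Hopf bundle, viewed as a complex $2$--plane bundle. By~\cite{AGLT}, $\gamma_m\oplus\varepsilon^n$ is TC for some $n$. Taking $G=U(n+2)$ above, we see that the least such $n$ tends to infinity with $m$.
\end{example}

\subsection{Arbitrary structure groups}

Proposition~\ref{prop:pgroup} alone says nothing about a group such as $\Sigma_3$, all of whose $p$--subgroups are abelian. To treat such groups we take point-wise $p$--parts of a cocycle. This plays the role of the power operations in~\cite{Gr,RV}, and it remains available for $q>2$.

\begin{lemma}\label{lem:nilpotent}
Let $\varphi\co F\to\Gamma$ be a homomorphism of finite groups. If the flat $\Gamma$--bundle over $BF^{(m)}$ with holonomy $\varphi$ has an $\cN_q$--structure for every $m$, then $\varphi(F)$ is nilpotent.
\end{lemma}
\begin{proof}
Let $p$ range over the primes dividing $|F|$, and write $g_p$ for the $p$--part of $g\in\Gamma$. Consider the function
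\[\delta\co\Gamma\longrightarrow\Gamma':=\Gamma\times\prod_p\Gamma,\qquad \delta(g)=(g,(g_p)_p).\]
A finite nilpotent group is the product of its Sylow subgroups, so $\delta$ restricts to an injective homomorphism on each nilpotent $H\leq\Gamma$. The conjugates of the subgroups $\delta(H)$ form a closed family $\cF'$ in $\Gamma'$. Applying $\delta$ to the entries of the bar construction gives a map $B(q,\Gamma)\to B(\cF',\Gamma')$.

For each $m\geq2$, the composite
\[BF^{(m)}\longrightarrow B(q,\Gamma)\longrightarrow B(\cF',\Gamma')\longrightarrow B\Gamma'\]
is induced, up to homotopy, by a homomorphism $F\to\Gamma'$ whose first coordinate is conjugate to $\varphi$. There are finitely many homomorphisms, so one of them, say $\tau=(\tau_0,(\tau_p)_p)$, occurs for infinitely many $m$.

Let $x\in F$ have order a power of a prime $\ell$. By Proposition~\ref{prop:pgroup}, applied to $\langle x\rangle$ and $\cF'$, the element $\tau(x)$ is conjugate to $\delta(g)$ for some $g\in\Gamma$. The first coordinate shows that $g$ is conjugate to $\varphi(x)$. Therefore
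\begin{equation}\label{eq:tau}
\tau_\ell(x)\text{ is conjugate to }\varphi(x),\qquad \tau_p(x)=1\ \text{ for }p\neq\ell.
\end{equation}
By the second statement, each $\tau_p(F)$ is a $p$--group. So $F/N$ is nilpotent, where $N=\bigcap_p\ker\tau_p$. By the first, $\varphi$ kills all elements of prime power order in $N$, and these generate $N$. Thus $\varphi(F)$ is a quotient of $F/N$.
\end{proof}

\begin{theorem}\label{thm:section}
For a compact Lie group $G$ and $q\geq2$, the following are equivalent.
\begin{enumerate}
\item $G$ is nilpotent of class less than $q$.
\item The map $\iota\co B(q,G)\to BG$ has a section up to homotopy.
\item Every principal $G$--bundle over a finite CW complex admits an $\cN_q$--cocycle.
\item Every flat principal $G$--bundle with finite holonomy over a closed smooth manifold has an $\cN_q$--structure.
\end{enumerate}
In particular, every non-abelian compact Lie group is the structure group of a bundle over a closed manifold that is not TC.
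\end{theorem}
\begin{proof}
Clearly (1) implies (2) and (3), and each of these implies (4). Assume (4). A finite subgroup $F\leq G$ embeds in a unitary group, so it acts freely on complex Stiefel manifolds of arbitrarily high connectivity. Each $EF^{(m)}$ maps equivariantly to one of these. Hence $BF^{(m)}\to BG$ lifts to $B(q,G)$ for all $m$.

By Proposition~\ref{prop:pgroup}, all subgroups of $G$ of prime power order have class less than $q$. By Lemmas~\ref{lem:approx} and~\ref{lem:central} in the Appendix, the identity component $T$ of $G$ is a central torus, and $G=FT$ for a finite subgroup $F$. Let $\Gamma=G/T$. Composing our lifts with $B(q,G)\to B(q,\Gamma)$ and applying Lemma~\ref{lem:nilpotent} to the surjection $F\to\Gamma$, we find that $\Gamma$ is nilpotent. Its central extension $F$ is then nilpotent too. So $F$ is the product of its Sylow subgroups, and has class less than $q$. Since $T$ is central, the same holds for $G$.
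\end{proof}

\section{Existence of commutative cocycles: Constructions}\label{sec:con}

In this section $\cF=\cN_2$. We show that for connected $G$, non-abelian $p$--subgroups are the only obstruction to lifting $BH\to BG$. We use the arithmetic square and the Sullivan conjecture, following a pattern familiar from the study of maps between classifying spaces~\cite{DZ}.

\subsection{Homotopy fixed points}

For a finite group $\pi$ acting on $Y$, let $Y^{h\pi}=\Map_\pi(E\pi,Y)$. We write $Y_p$ for the Bousfield--Kan $\F_p$--completion, which is functorial in $Y$. Connected spaces are understood to be non-empty. The generalized Sullivan conjecture~\cite{Car2,Lannes} states that if $P$ is a finite $p$--group and $Y$ is a finite $P$--CW complex, then the natural map
\begin{equation}\label{eq:Sullivan}
(Y^P)_p\longrightarrow (Y_p)^{hP}
\end{equation}
is a weak equivalence.

\begin{lemma}\label{lem:coprime}
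Let $Q$ be a finite group of order prime to $p$, acting on a connected finite complex $Y$. Then $(Y_p)^{hQ}$ is connected.
\end{lemma}
\begin{proof}
The space $Y_p$ is the limit of a natural tower of fibrations $\{R_sY\}$, in which each $R_sY$ is connected and has finite $p$--groups as homotopy groups~\cite[Chapters I and III]{BK}. We construct sections of $EQ\times_QR_sY\to BQ$ along its Moore--Postnikov tower. By the Schur--Zassenhaus theorem, the extension of $Q$ by $\pi_1(R_sY)$ splits, uniquely up to conjugation by $\pi_1(R_sY)$. At the later stages, $H^i(Q;\pi_t(R_sY))=0$ for $i>0$. It follows that $(R_sY)^{hQ}$ is connected, with finite fundamental group $\pi_1(R_sY)^Q$. A tower of finite groups has trivial $\lim^1$, so the homotopy limit $(Y_p)^{hQ}$ is connected.
\end{proof}

\begin{proposition}\label{prop:Sylow}
Let $G$ be connected, and let $\pi\leq G$ be a finite subgroup with abelian Sylow subgroups. Then the space of homotopy lifts of $B\pi\to BG$ to $\Bcom G$ is connected.
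\end{proposition}
\begin{proof}
By Corollary~\ref{cor:sections}, the space in question is $K^{h\pi}$.

First we note that $K\simeq\Ecom G$ is simply connected. The simplicial $1$--skeleton of $\Bcom G$, in the usual realization, is $\Sigma G$. Since $G$ is connected, $\Bcom G$ is simply connected. The map $\pi_2(\Sigma G)\to\pi_2(BG)$ is onto, so $\iota$ is onto on $\pi_2$, and its homotopy fiber is simply connected.

We therefore have the arithmetic square~\cite[VI.8.1]{BK}, which is natural in $K$. Taking homotopy fixed points gives a homotopy pullback
\[
\xymatrix{K^{h\pi}\ar[r]\ar[d]&\prod_p(K_p)^{h\pi}\ar[d]\\
(K_\Q)^{h\pi}\ar[r]&\big((\prod_pK_p)_\Q\big)^{h\pi}.}
\]
The spaces in the bottom row are simply connected, because the cohomology of $\pi$ with coefficients in any $\Q[\pi]$--module vanishes in positive degrees. It remains to show that each $(K_p)^{h\pi}$ is connected.

Let $P$ be a Sylow $p$--subgroup of $\pi$, possibly trivial, and let $N$ be its normalizer in $\pi$. Since $P$ is abelian, Swan's theorem~\cite{Swan} says that $H^*(\pi;M)\to H^*(N;M)$ is an isomorphism for every $\Z_{(p)}$--module $M$ with trivial action. The action of $\pi$ on $K$ extends to the connected group $G$, so $\pi$ acts trivially on $\pi_t(K_p)=\pi_t(K)\otimes\Z_p$. Induction along the Moore--Postnikov tower now shows that $(K_p)^{h\pi}\to(K_p)^{hN}$ is a weak equivalence. By~(\ref{eq:Sullivan}),
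\begin{equation}\label{eq:normalizer}
(K_p)^{hN}\simeq\big((K_p)^{hP}\big)^{h(N/P)}\simeq\big((K^P)_p\big)^{h(N/P)}.
\end{equation}
By Proposition~\ref{prop:fixed}, $K^P$ is a connected finite complex. Since $N/P$ has order prime to $p$, Lemma~\ref{lem:coprime} completes the proof.
\end{proof}

\subsection{Reductions of the structure group}

\begin{theorem}\label{thm:holonomy}
Let $G$ be a compact connected Lie group and $H\leq G$ a closed subgroup. The following are equivalent.
\begin{enumerate}
\item The map $BH\to BG$ lifts, up to homotopy, to $\Bcom G$.
\item Every principal $G$--bundle over a finite CW complex that has a reduction to $H$ admits a commutative cocycle.
\item Every finite subgroup of $H$ of prime power order is abelian.
\end{enumerate}
If these conditions hold and $H$ is finite, the lift in (1) is unique up to homotopy.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:AG} shows that (1) implies (2), and Proposition~\ref{prop:pgroup} shows that (2) implies (3). Assume (3). By Lemma~\ref{lem:central}, $H=T\times\pi$, where $T$ is a torus and $\pi$ is a finite group, necessarily with abelian Sylow subgroups. The centralizer $G'$ of the torus $T$ in $G$ is connected and contains $\pi$. So Proposition~\ref{prop:Sylow} gives a lift $B\pi\to\Bcom G'$. Multiplication $T\times G'\to G$ is a homomorphism, and the composite
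\[BH\simeq BT\times B\pi\longrightarrow BT\times\Bcom G'\simeq\Bcom(T\times G')\longrightarrow\Bcom G\]
is the desired lift. Uniqueness for finite $H$ is part of Proposition~\ref{prop:Sylow}.
\end{proof}

\begin{example}
Over a finite complex, every flat $SO(3)$--bundle with holonomy in the icosahedral group $A_5$ is TC. The TC structure over $BA_5$ is not algebraic in the sense of~\cite{RV}, that is, it does not come from a reduction to an abelian subgroup. Indeed, the bundle has $w_2\neq0$, while every bundle over $BA_5$ with compact abelian structure group is trivial, because $A_5$ is perfect. The binary icosahedral group contains $Q_8$, so it is the holonomy group of flat $SU(2)$--bundles that are not TC.
\end{example}

\begin{remark}
Connectedness of $G$ is needed. Take $\Sigma_3\leq O(2)$ and $P=\Z/3$. By Proposition~\ref{prop:fixed}(3), $K^P$ has two components, and the reflections exchange them. The right side of~(\ref{eq:normalizer}) is then empty for $N=\Sigma_3$, so $B\Sigma_3\to BO(2)$ does not lift to $\Bcom O(2)$.
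\end{remark}

\section{Characteristic classes of transitionally commutative bundles}\label{sec:classes}

A class in the kernel of $\iota^*\co H^*(BG;\Z)\to H^*(\Bcom G;\Z)$ is a characteristic class that vanishes on all TC bundles. The kernel is zero whenever $H^*(BG;\Z)$ is detected on abelian subgroups, as it is for $U(n)$. In this section we construct connected groups for which the kernel is non-zero. Our examples also show that mod $p$ cohomology of $BG$, for $p$ odd and $G$ connected, need not be detected on elementary abelian subgroups. Such detection had been conjectured by Adams, and counterexamples were given by Fan~\cite{Fan}.

Fix an odd prime $p$. Cohomology has coefficients in $\F_p$ unless stated otherwise, and $\beta$ denotes the Bockstein.

\subsection{The group and a centralizer}

Let $W=\F_p^6$, with basis $e_1,\ldots,e_6$ and dual basis $f_1,\ldots,f_6$, and let $W_0=\langle e_1,e_2,e_3\rangle$. Let $J$ be the set of pairs $(\xi,\eta)$ of linear forms on $W$ whose restrictions to $W_0$ are independent.

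\begin{lemma}\label{lem:span}
Let $W'$ be a finite-dimensional vector space and $W_0'$ a subspace of dimension at least $2$. The forms $\xi\wedge\eta$, with $\xi$ and $\eta$ independent on $W_0'$, span $\Lambda^2(W')^*$.
\end{lemma}
\begin{proof}
Choose a splitting $(W')^*=(W_0')^*\oplus(W'/W_0')^*$. For independent $s,t$ in the first summand and any $f,g$ in the second, the span contains $(s+f)\wedge(t+g)$. Letting $f$ or $g$ vanish and taking differences, we see that it contains $s\wedge t$, $f\wedge t$ and $f\wedge g$.
\end{proof}

Let $\zeta=e^{2\pi i/p}$, and let $X,Y\in SU(p)$ be the clock and shift matrices, so that $X^p=Y^p=1$ and $XYX^{-1}Y^{-1}=\zeta$. For $w\in W$ and $\omega\in\Lambda^2W$, define elements of $U(p)^J$ by
\[\widetilde w=\big(X^{\xi(w)}Y^{\eta(w)}\big)_{(\xi,\eta)\in J},\qquad
z(\omega)=\big(\zeta^{\langle\xi\wedge\eta,\,\omega\rangle}\big)_{(\xi,\eta)\in J}.\]
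Then $[\widetilde w,\widetilde w']=z(w\wedge w')$, and $\widetilde w^{\,p}=1$ because $p$ is odd. By Lemma~\ref{lem:span}, $z$ is injective. Our group is the central quotient
\[G:=U(p)^J/z(W_0\wedge W),\]
which is compact and connected. The projection $G\to\overline G:=PU(p)^J$ has a central torus as its kernel, and $w\mapsto\widetilde w$ embeds $W$ as a subgroup of $\overline G$. The images of $\widetilde e_1,\widetilde e_2,\widetilde e_3$ commute in $G$. They generate an elementary abelian subgroup $A\leq G$ mapping isomorphically onto $W_0$. Let $Z$ be the centralizer of $A$ in $G$.

\begin{lemma}\label{lem:Z}
The group $Z$ is the preimage of $W\leq\overline G$. Every abelian subgroup of $Z$ has cyclic image in $W/W_0$.
\end{lemma}
\begin{proof}
Elements of $G$ lying over $w,w'\in W$ commute if and only if $w\wedge w'\in W_0\wedge W$, that is, if and only if $w$ and $w'$ are dependent in $W/W_0$. So it suffices to show that each element of $Z$ lies over $W$.

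Let $g\in U(p)^J$ represent an element of $Z$. Each coordinate of $g$ commutes with $X$ and $Y$ up to scalars. By Schur's lemma, it is a scalar multiple of $X^xY^y$ for some $x,y\in\F_p$ depending on $(\xi,\eta)$. For $a\in W_0$ we have $[g,\widetilde a]=z(\omega_a)$ for a unique $\omega_a\in\Lambda^2W$, and
\begin{equation}\label{eq:omega}
\langle\xi\wedge\eta,\omega_a\rangle=x\,\eta(a)-y\,\xi(a)\qquad\text{for all }(\xi,\eta)\in J.
\end{equation}
In particular $\omega_a$ is linear in $a$. The right side vanishes when $\xi(a)=\eta(a)=0$. By Lemma~\ref{lem:span}, applied to $W_0/\langle a\rangle\subset W/\langle a\rangle$, it follows that $\omega_a\in W\wedge a$.

Write $\omega_{e_i}=w_i\wedge e_i$ for $i=1,2,3$. Then
\[0=\omega_{e_i+e_j}\wedge(e_i+e_j)=(w_i-w_j)\wedge e_i\wedge e_j,\]
so $f_k(w_i)=f_k(w_j)$ whenever $k\notin\{i,j\}$. Hence there is $w\in W$ with $w\equiv w_i$ modulo $e_i$ for each $i$, and $\omega_a=w\wedge a$ for all $a\in W_0$. Since $\xi$ and $\eta$ are independent on $W_0$, equation~(\ref{eq:omega}) now gives $(x,y)=(\xi(w),\eta(w))$. Thus $g$ lies over $w$.
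\end{proof}

We regard linear forms on $W$ as classes in $H^1(BW)$ and in $H^1(BZ)$. The extension $SU(p)\to PU(p)$ defines a class in $H^2(BPU(p))$, and hence a class in $H^2(B\overline G)$ for each $(\xi,\eta)\in J$. The formula $X^aY^bX^cY^d=\zeta^{-bc}X^{a+c}Y^{b+d}$ shows that this class restricts to $\pm\xi\eta$ on $BW$. By Lemma~\ref{lem:span},
\begin{equation}\label{eq:products}
\text{every product $f_if_j\in H^2(BW)$ is restricted from $B\overline G$.}
\end{equation}

\begin{lemma}\label{lem:c}
Let $c=f_4f_5f_6\in H^3(BZ)$, and let $K$ be the model for $\Ecom G$.
\begin{enumerate}
\item The product $c\cdot\beta(f_1f_2)$ is non-zero in $H^6(BZ)$.
\item The image of $c$ in the Borel cohomology $H^3_Z(K^A)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $Z$ is a central extension of $W$ by a torus, $BZ\to BW$ is a principal fibration classified by an element of a torsion group $H^3(BW;\Z^r)$. The map $(S^1)^3\to BW$ given by $e_4,e_5,e_6$ therefore lifts to $BZ$. As $A$ is central in $Z$, we obtain a map $BA\times(S^1)^3\to BZ$. It pulls $f_1,f_2,f_3$ back to a basis of $H^1(BA)$, and $f_4,f_5,f_6$ back to a basis of $H^1((S^1)^3)$. The claim follows from the K\"unneth formula.

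(2) By Proposition~\ref{prop:fixed}(3), $H^*_Z(K^A)$ is the cohomology of
\[M=Z\backslash(\Ecom Z\times_ZG)=\Bcom Z\times_ZG,\]
where on the right $Z$ acts on $\Bcom Z$ by conjugation. Let $\overline W=W/W_0$, and let $Z'$ be the kernel of $Z\to\overline W$. Since $\overline W$ is abelian, the two projections induce a map $M\to B\overline W\times(Z\backslash G)$. It is covered by the $Z$--equivariant map
\[\Ecom Z\times_ZG\longrightarrow E\overline W\times_{\overline W}(Z'\backslash G),\]
whose target is the sum of the principal $\overline W$--bundles $E\overline W\to B\overline W$ and $Z'\backslash G\to Z\backslash G$. So for $i=4,5,6$, the image of $f_i$ in $H^1(M)$ is $a_i+n_i$, where $a_i$ and $n_i$ are the pullbacks of $f_i$ through $B\overline W$ and $Z\backslash G$ respectively.

By Lemma~\ref{lem:Z}, the map $M\to B\overline W$ lands in the union of the classifying spaces of the cyclic subgroups. This union is homotopy equivalent to a wedge of copies of $B\Z/p$. Since $p$ is odd, $a_ia_j=0$ for all $i,j$. The space $Z\backslash G=W\backslash\overline G$ is the homotopy fiber of $BW\to B\overline G$, so~(\ref{eq:products}) gives $n_in_j=0$ for all $i,j$. Every term of
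\[(a_4+n_4)(a_5+n_5)(a_6+n_6)\]
contains two of the $a_i$ or two of the $n_i$. Hence the image of $c$ is zero.
\end{proof}

\subsection{The kernel of $\iota^*$}

To pass from $Z$ back to $G$ we use Lannes' functor $T_A$ on unstable modules over the Steenrod algebra. It is exact and commutes with tensor products~\cite{Lannes}. For a finite $G$--CW complex $C$, a theorem of Lannes (see~\cite{HLS}) gives a natural isomorphism of algebras
\begin{equation}\label{eq:T}
T_AH^*_G(C)\cong\prod_{\varphi}H^*_{Z(\varphi)}(C^{\varphi(A)}).
\end{equation}
Here $\varphi$ runs over the conjugacy classes of homomorphisms $A\to G$, and $Z(\varphi)$ is the centralizer of $\varphi(A)$. When $C$ is a point, the natural transformation $\mathrm{Id}\to T_A$ corresponds to restriction to the centralizers.

\begin{theorem}\label{thm:kernel}
For every odd prime $p$, there is a compact connected Lie group $G$ such that the kernel of
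\[\iota^*\co H^*(BG;\Z)\longrightarrow H^*(\Bcom G;\Z)\]
contains an element of order $p$. For the same group, $\iota^*$ is not injective with coefficients in $\F_p$.
\end{theorem}
\begin{proof}
Let $G$ be the group above, and let $I\subset H^*(BG)$ be the kernel of $\iota^*$ mod $p$. As in the proof of Corollary~\ref{cor:sections}, $\Bcom G$ is equivalent over $BG$ to the Borel construction of $K$. So $I$ is the kernel of $H^*(BG)\to H^*_G(K)$. By exactness and~(\ref{eq:T}), $T_AI$ is the product of the kernels of the maps $H^*(BZ(\varphi))\to H^*_{Z(\varphi)}(K^{\varphi(A)})$. By Lemma~\ref{lem:c}(2), it contains $c$ in the factor given by the inclusion of $A$.

We claim that $\beta$ is non-zero on $I$. Suppose not. By~(\ref{eq:products}), some $u\in H^2(BG)$ restricts to $f_1f_2$ on $BZ$. For $x\in I$ we have $ux\in I$, so $0=\beta(ux)=\beta(u)x$. Thus $\beta(u)$ lies in the annihilator $I'$ of $I$. Since $I$ is closed under Steenrod operations, so is $I'$, by induction using the Cartan formula. Applying $T_A$ to the multiplication map $I\otimes I'\to H^*(BG)$, which is zero, gives $T_AI\cdot T_AI'=0$. The image of $\beta(u)$ in $T_AH^*(BG)$ lies in $T_AI'$. Hence $c\cdot\beta(f_1f_2)=0$ in $H^*(BZ)$, contradicting Lemma~\ref{lem:c}(1).

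Choose $x\in I$ with $\beta(x)\neq0$. The integral Bockstein of $x$ is then an element of order $p$ in $H^*(BG;\Z)$, and by naturality it lies in the kernel of $\iota^*$.
\end{proof}

\appendix

\section{Finite subgroups of compact Lie groups}

Here we prove the two elementary facts about Lie groups used in Sections~\ref{sec:obs} and~\ref{sec:con}. For a torus $T$, let $T[n]$ be its $n$--torsion subgroup.

\begin{lemma}\label{lem:approx}
Let $H$ be a compact Lie group whose identity component is a torus $T$. Then $H=FT$ for some finite subgroup $F$. If $H/T$ is a $p$--group, then $H$ is the closure of an increasing union of finite $p$--subgroups.
\end{lemma}
\begin{proof}
Let $n=|H/T|$. The class of the extension in $H^2(H/T;T)$ is killed by $n$, so it comes from $H^2(H/T;T[n])$. This gives a subgroup $F$ with $FT=H$ and $F\cap T=T[n]$. If $n$ is a power of $p$, then the groups $F\cdot T[p^r]$ are finite $p$--groups with dense union.
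\end{proof}

\begin{lemma}\label{lem:central}
Let $H$ be a compact Lie group in which every finite subgroup of prime power order has nilpotency class less than $q$. Then the identity component $T$ of $H$ is a central torus. If $q=2$, then $H=T\times\pi$ for a finite subgroup $\pi$.
\end{lemma}
\begin{proof}
For the moment let $T$ be a maximal torus of $H$, with normalizer $N$. Let $w\in N/T$ have prime power order. By Lemma~\ref{lem:approx}, the preimage of $\langle w\rangle$ in $N$ has class less than $q$. Taking iterated commutators with a lift of $w$, we see that $(w-1)^{q-1}$ is the trivial endomorphism of $T$. So $w$ acts on the Lie algebra of $T$ by a unipotent map of finite order, which must be the identity. Such elements generate the finite group $N/T$, so $N$ centralizes $T$. In particular the identity component of $H$ has trivial Weyl group, and therefore equals $T$. Thus $N=H$ and $T$ is central.

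If $q=2$, then by Lemma~\ref{lem:approx} the preimage of each Sylow subgroup of $H/T$ is abelian. This extension splits because $T$ is divisible. A class in $H^2(H/T;T)$ that vanishes on all Sylow subgroups is zero, so the central extension $H\to H/T$ splits.
\end{proof}

\end{document}
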